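\documentclass[aps,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Complete Space of Lauricella String Scattering Amplitudes and Their Exact Linear Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions occur as tree-level $26D$ open bosonic string scattering amplitudes (SSA) of three tachyons and one arbitrary physical state. These SSA are known to be combinations of Lauricella functions $F_D^{(K)}$ with unbounded $K$. We prove that at each mass level $N\ge6$ a function is such an SSA if and only if it obeys six explicit conditions, none of which involves $K$. The conditions express power bounds, the absence of double poles, crossing symmetry, and factorization on the tachyon and photon poles. As a result, the SSA at level $N$ span a space of dimension exactly $6\lfloor (N-2)^2/4\rfloor+4$, while the number of states left by the decoupling of zero-norm states grows exponentially in $\sqrt N$. The difference consists of linear relations with \textit{constant} coefficients which hold at \textit{all} energies. As an application, we extend Gross's linear relations to subleading orders: through relative order $E^{-k}$, for any $k<N$, exactly $\lfloor (k+2)^2/4\rfloor$ hard SSA are independent.
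\end{abstract}
\maketitle

\section{Introduction}

The number of string states grows exponentially with the mass, but their string scattering amplitudes (SSA) are far from independent. Gross conjectured that in the hard scattering limit the SSA of different states are related linearly, with constant coefficients \cite{Gross}. The correct ratios were later derived from the decoupling of zero-norm states (ZNS) \cite{ZNS}. At each mass level they leave a single independent SSA at leading order.

Less is known below the leading order. Ho and Lin \cite{HoLin} found one independent SSA at the first subleading order and two at the second, and listed three states at the third. Expansion schemes for higher order corrections have been developed recently \cite{scaling}, with explicit examples at the next to leading order.

At finite energy, Lai, Lee and Yang \cite{LLY} expressed the SSA of three tachyons and one arbitrary oscillator state through the Lauricella functions $F_D^{(K)}$, which carry an action of $SL(K+3,\mathbb C)$. Recurrence relations reduce these Lauricella SSA to the four tachyon amplitude \cite{solve}, and the Lauricella description has been extended to more general amplitudes \cite{SL}. A similar factorization into the Veneziano amplitude and a dressing factor is known for DDF states \cite{DDF}. It was also noticed that some massive states are absent from amplitudes with few tachyons \cite{BH}.

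These finite energy results leave two questions. First, as stressed in \cite{LLY}, not every Lauricella function is an SSA, so one would like to know which functions are. Second, the coefficients in the recurrence relations depend on the energy and the angle. They do not tell us how many SSA are linearly independent in the sense of Gross, and the ZNS Ward identities do not reduce the SSA to one \cite{solve}.

In this paper we answer both questions for all levels $N\geq 6$. In section II we set up the amplitudes and state the result. The proof is given in sections III, IV and V, which treat the Regge limit, the two lowest poles and the collinear limit. In each case we bound the number of allowed functions and then construct physical states which saturate the bound. Section VI treats the subleading orders of the hard scattering limit, and in section VII we add up the counts.

\section{Four-point string amplitudes}

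We follow the conventions of \cite{LLY}, with $\alpha'=1/2$ and all momenta incoming. The tachyons have momenta $k_i$ with $k_i^2=2$, where $i=1,3,4$. The second vertex carries a state at level $N\ge2$, with
\begin{equation}
M_2^2=2\nu,\qquad \nu\equiv N-1 .
\end{equation}
In place of the Mandelstam variables we use
\begin{equation}
a=k_1\cdot k_4+1=-\tfrac t2-1,\quad b=k_3\cdot k_4+1=-\tfrac s2-1,\quad c=k_1\cdot k_3+1=-\tfrac u2-1 ,
\end{equation}
so that $a+b+c=-\nu$. The scattering plane has the orthonormal basis $e^P=k_2/M_2$, $e^L$, $e^T$, and we write $k_i^X=e^X\cdot k_i$. The basis is chosen so that $k_1^T=0$, and we put $\sigma=k_3^T=-k_4^T$.

Let $e^\pm\propto e^P\pm e^L$ be normalized by $e^\pm\cdot k_2=-1$. Then
\begin{equation}
\sum_ik_i^\pm=1,\qquad k_i\cdot k_j=-\nu(k_i^+k_j^-+k_i^-k_j^+)+k_i^Tk_j^T .
\end{equation}
The mass shell conditions are solved by
\begin{gather}
k_1^+=\frac1\lambda,\qquad k_1^-=\frac1{\bar\lambda},\qquad \bar\lambda\equiv-\frac\nu\lambda,\nonumber\\
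k_4^\pm=(1-k_1^\pm)\frac{1\pm\zeta}2,\qquad k_3^\pm=(1-k_1^\pm)\frac{1\mp\zeta}2 .
\end{gather}
With $\rho=\lambda-\bar\lambda$ and $\Delta=\rho^2=(b+\nu)^2+4\nu$, one finds
\begin{gather}
a=\tfrac12(\lambda+\bar\lambda+\rho\zeta),\qquad b=-\nu-\lambda-\bar\lambda,\qquad c=\tfrac12(\lambda+\bar\lambda-\rho\zeta),\\
\sigma^2=2+\frac s4(1-\zeta^2)=2-\frac{2(b+1)(ac+\nu)}{\Delta}.\label{sigma}
\end{gather}
Up to a sign, $\zeta=\sqrt{1+8/s}\,\cos\phi$, where $\phi$ is the scattering angle. Note that $\Delta$ vanishes only at nonreal $b$.

By a \textit{function} we mean an expression
\begin{equation}
Q=Q_0+\sigma Q_1,\qquad Q_0,Q_1\in\mathcal R\equiv\mathbb C[\lambda,\lambda^{-1},\zeta],
\end{equation}
on the complex surface (\ref{sigma}). The elements $a$, $a+1$, $c$, $c+1$ and $\sigma^2$ are distinct primes of $\mathcal R$. Indeed, the first four are linear in $\zeta$ with coprime coefficients. The last is linear in $\zeta^2$ with coprime coefficients, whose ratio is not a square because $s=2(\lambda-1)(\lambda+\nu)/\lambda$ has simple zeros. In particular, $Q_0$ and $Q_1$ are fixed by the values of $Q$ in the physical region.

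\subsection{The amplitudes}

Let $\chi$ be a level $N$ state built from the oscillators $\alpha_{-n}^X$ with $X=P,L,T$. Its \textit{integrand} $\Phi_\chi$ is the polynomial obtained by the replacement
\begin{equation}
\alpha_{-n}^X\to-m_n^X,\qquad m_n^X\equiv\sum_ik_i^Xz_i^n .\label{moments}
\end{equation}
This follows from $[\alpha_n,e^{ik\cdot X(Z)}]=kZ^ne^{ik\cdot X(Z)}$, with $\chi$ at the origin and the tachyons at $Z_i=1/z_i$. It also holds for $\alpha_0=k_2$. Oscillators orthogonal to the plane are replaced by zero. Define
\begin{equation}
x=z_4-z_1,\qquad y=z_3-z_4,\qquad w=z_1-z_3 .
\end{equation}
In the gauge $z_4=0$, $x+y=1$, the $(s,t)$ channel amplitude is
\begin{equation}
A_{st}=\int_0^1dx\,x^{a-1}y^{b-1}\Phi_\chi=\frac{\Gamma(a)\Gamma(b)}{\Gamma(1-c)}\,Q_\chi,\qquad Q_\chi=\langle\Phi_\chi\rangle .\label{A}
\end{equation}
Here the bracket is the linear map given by the Euler integral,
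\begin{equation}
\langle x^py^qw^r\rangle=(a)_p(b)_q(c)_r,\qquad p+q+r=N,\label{bracket}
\end{equation}
and $(a)_p$ is the Pochhammer symbol. Splitting each $m_n^X=k_1^X(-x)^n+k_3^Xy^n$ into $n$ linear factors turns Eq.(\ref{A}) into the Lauricella formula of \cite{LLY}, up to a normalization $(n-1)!$ for each oscillator. The prefactor in Eq.(\ref{A}) is common to all states at level $N$, so we refer to $Q_\chi$ itself as the SSA.

The generator $L_1$ acts on integrands as $\sum_i\partial/\partial z_i$. If $L_1\chi=0$, then $\Phi_\chi$ depends only on $x,y,w$. A transposition of two tachyons permutes $(x,y,w)$ in the same way as $(a,b,c)$ and reverses their signs. Therefore
\begin{equation}
\pi\cdot Q_\chi=Q_\chi\quad(\pi\in S_3),\qquad \pi\cdot f\equiv(\mathrm{sgn}\,\pi)^Nf\circ\pi .\label{S3}
\end{equation}
In Eq.(\ref{S3}) the tachyon momenta may be any on-shell momenta in the plane, with $k_2$ and the $e^X$ held fixed. This is a form of the monodromy relations \cite{mono}, and it shows that the other two orderings contain the same $Q_\chi$.

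\subsection{Physical states}

A physical state $\psi$ has level $N$ and obeys $L_n\psi=0$ for all $n>0$. Only its part $\chi$ without orthogonal oscillators contributes to the SSA, and $L_1\chi=0$. Conversely, \textit{every $\chi$ with $L_1\chi=0$ is the part of a physical state without orthogonal oscillators.} Examples of such completions appear in \cite{HoLin}.

To prove this, write $L_n=L_n^\parallel+L_n^\perp$. Let $V$ be the Virasoro module generated by the vacuum of the $23$ orthogonal directions. For central charge larger than one, the states $L^\perp_{-n_1}\cdots L^\perp_{-n_r}|0\rangle$ with $n_1\ge\dots\ge n_r\ge2$ are linearly independent \cite{FF}. Thus $L_{-1}^\perp|0\rangle=0$ generates all relations in $V$. The map $L^\perp_{-n}\mapsto-L^\parallel_n$, $n\ge1$, preserves commutators, and $L_1^\parallel\chi=0$. Hence the rules
\begin{equation}
\varphi(|0\rangle)=\chi,\qquad\varphi(L^\perp_{-n}v)=-L^\parallel_n\varphi(v)
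\end{equation}
define a linear map on $V$. Put $\psi=\sum_v\varphi(v)\otimes v$, where $v$ runs over a real orthonormal basis of $V$ graded by level. The sum is finite and has level $N$. The component of $L_n\psi$ along $v$ is $L_n^\parallel\varphi(v)+\varphi(L^\perp_{-n}v)=0$, as required.

We call the integrand of a state with $L_1\chi=0$ a \textit{physical integrand}. For a homogeneous translation invariant polynomial $f(\tau_1,\dots,\tau_r)$ and any polarizations $X_1,\dots,X_r$ in the plane, the sum
\begin{equation}
\sum_{i_1,\dots,i_r}k_{i_1}^{X_1}\cdots k_{i_r}^{X_r}\,f(z_{i_1},\dots,z_{i_r})\label{f}
\end{equation}
is a physical integrand. The corresponding state is obtained by replacing each $\tau_v^n$ by $-\alpha^{X_v}_{-n}$. Products of physical integrands are physical, and so are $m_1^T$ and $m_1^L$.

The following case will be our main tool. Let $\mu$ be a product of momentum components, with $r_i\ge1$ factors taken from $k_i$. Let $h(x,y)$ be a homogeneous polynomial. Then
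\begin{equation}
\sum_{\pi\in S_3}\pi(\mu h)\ \text{ is physical if }\ x^{r_1+r_4-1}\,y^{r_3+r_4-1}\,w^{r_1+r_3-1}\ \text{ divides }h,\label{seed}
\end{equation}
where $\pi$ permutes the pairs $(k_i,z_i)$. To see this, assign variables $\tau_1,\tau_3,\tau_4$ to one factor from each tachyon, and include their three differences in $f$. This forces them onto three different tachyons in Eq.(\ref{f}). For every further factor from $k_i$, introduce a variable $\tau$ and include $(\tau-\tau_j)(\tau-\tau_l)$, where $\{i,j,l\}=\{1,3,4\}$. This forces $\tau$ onto the same tachyon as $\tau_i$. These differences produce the monomial in Eq.(\ref{seed}) up to a sign. The rest of $h$ is written in terms of $\tau_1,\tau_3,\tau_4$.

\subsection{The main result}

Let $\mathcal L_d$ be the span of $\lambda^k$ with $|k|\le d$. Let $E_{2i+\eta}=\zeta^\eta(1-\zeta^2)^i$ for $\eta=0,1$. Consider the following conditions on a function $Q$.

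\begin{enumerate}
\item[(i)] \textit{Power bounds.} $Q_\delta=\sum_{j=0}^{N-\delta}E_j(\zeta)Q_{\delta j}(\lambda)$ with $Q_{\delta j}\in\mathcal L_{N+\lfloor j/2\rfloor}$, for $\delta=0,1$.
\item[(ii)] \textit{No double poles.} $Q=0$ wherever $a,b,c$ are all nonpositive integers.
\item[(iii)] \textit{Crossing.} $Q(\lambda,-\zeta,-\sigma)=(-1)^NQ(\lambda,\zeta,\sigma)$.
\item[(iv)] \textit{Tachyon pole.} On $a=0$, $Q=(b)_Nf(k_3^L,k_3^T)$, where $f$ is a polynomial of degree at most $N$ and of parity $(-1)^N$.
\item[(v)] \textit{Photon pole.} On $a=-1$, $Q=(b)_{N-1}\,\rho\sigma f(k_3^L,k_3^T)$ for some polynomial $f$.
\item[(vi)] \textit{Collinear crossing.} On the curve $\sigma=0$, which is preserved by $S_3$, one has $\pi\cdot Q_0=Q_0$ for all $\pi$. Moreover, the sum of $Q_1$ over the three cyclic permutations vanishes there.
\end{enumerate}

\noindent\textbf{Main result.} \textit{For $N\ge6$, a function $Q$ is the SSA of a physical state at level $N$ if and only if it satisfies (i)--(vi). These functions form a vector space of dimension}
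\begin{equation}
d_N=6\left\lfloor\frac{(N-2)^2}{4}\right\rfloor+4 .\label{dN}
\end{equation}

Let $\mathcal B^0$ be the space defined by (i)--(vi). The proof uses the chain
\begin{equation}
\mathcal B^0\supset\mathcal B^1\supset\mathcal B^2\supset\mathcal B^3 .\label{chain}
\end{equation}
Here $\mathcal B^1$ consists of the functions in $\mathcal B^0$ which vanish on $a=0$. In $\mathcal B^2$ they also vanish on $a=-1$, and in $\mathcal B^3$ both $Q_0$ and $Q_1$ also vanish on $\sigma=0$. By (iii) and the primality noted above, $Q_0$ and $Q_1$ are divisible in $\mathcal R$ by $ac$, by $(a)_2(c)_2$ and by $\sigma^2(a)_2(c)_2$ in the three cases.

\section{Regge scattering limit}

In this section we first prove (i)--(iii) for SSA. We then use the Regge limit $\zeta\to\infty$ at fixed $s$ to show that all of $\mathcal B^3$ is physical.

Condition (iii) is Eq.(\ref{S3}) for the exchange of $k_3$ and $k_4$. For (ii), note that at nonpositive integers $(a)_p(b)_{N-p}\ne0$ requires $N\le-a-b=\nu+c$, which is impossible. At these points Eq.(\ref{sigma}) gives $\sigma^2>0$. This is clear for $b\le-1$, and for $b=0$ it follows from $ac\le\nu^2/4$. So (ii) holds for $Q_0$ and $Q_1$ separately.

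For (i), give degree one to $\zeta$ and $\sigma$. A term $x^py^{N-p}$ in $\Phi_\chi$ comes with at most $N-p$ factors $k_3^X$, each of degree at most one. The factors $k_1^X$ have degree zero and $(a)_p$ has degree $p$. Thus $j+\delta\le N$.

The bound in $\lambda$ needs the decoupling of spurious states. Let $G=\prod_{i<j}|z_i-z_j|^{k_i\cdot k_j}$. Eq.(\ref{moments}) and $k_i^2=2$ give
\begin{align}
G\,\Phi_{L_{-n}\chi}&=G\Big[\frac12\sum_{j=0}^nm_j\cdot m_{n-j}+\sum_iz_i^{n+1}\partial_i\Big]\Phi_\chi\nonumber\\
&=\sum_i\partial_i\big(z_i^{n+1}G\,\Phi_\chi\big),\qquad n\ge1 .
\end{align}
At $z_4=0$ the term $i=4$ vanishes. When $L_{-n}\chi$ has level $N$, the other two terms are the divergence of a vector field which is homogeneous of degree $-1$ in $(z_1,z_3)$. On $x+y=1$ this is a total derivative in $x$. Hence $Q_{L_{-n}\chi}=0$ for large $\mathrm{Re}\,a$ and $\mathrm{Re}\,b$, and therefore everywhere.

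We can now eliminate $\alpha^-$, as in the proof of the no-ghost theorem \cite{GT}. For a monomial $\chi$, the state $L_{-n}\chi$ contains the term $\nu\alpha^-_{-n}\chi$. Every other term has either fewer $\alpha^-$ oscillators, or equally many with a smaller total mode number. By induction, every SSA is a constant combination of SSA of states built from $\alpha^+$ and $\alpha^T$ only.

The quantities $k_i^+$, $a/\lambda$ and $b/\lambda$ are polynomials in $\lambda^{-1}$ and $\zeta$. Using Eq.(\ref{sigma}) for $\sigma^2$, we get
\begin{equation}
\lambda^{-N}Q_\delta\in\mathcal O\equiv\mathbb C[\lambda^{-1},\zeta,\lambda(1-\zeta^2)].\label{O}
\end{equation}
The ring $\mathcal O$ has the basis $\lambda^kE_j$ with $k\le\lfloor j/2\rfloor$. This bounds the positive powers of $\lambda$ as stated in (i). The negative powers are bounded by exchanging $+$ and $-$, that is, by $\lambda\leftrightarrow\bar\lambda$ and $\zeta\to-\zeta$.

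\subsection{Upper bound}

Let $Q\in\mathcal B^3$ and write $Q_\delta=\sigma^2(a)_2(c)_2\hat Q_\delta$. Suppose $Q_\delta\neq0$ has degree $j=2J+\eta$ in $\zeta$, with $\eta=0$ or $1$. Then $6\le j\le N-\delta$, and $j\equiv N-\delta$ mod $2$ by (iii). So each $j$ from $6$ to $N$ belongs to exactly one value of $\delta$.

Take $b=-l$ with $0\le l\le N-j+1$, and either of the two corresponding values of $\lambda$. By (ii), $\hat Q_\delta$ vanishes at $a=-2,\dots,-(N-l-3)$. These are at least $j-5$ values of $\zeta$, while $\hat Q_\delta$ has degree $j-6$. So $\hat Q_\delta$ vanishes identically at $b=-l$.

The leading coefficient of $\sigma^2(a)_2(c)_2$ in $\zeta$ is a constant times $(b+1)\Delta^2$. By (i), the leading coefficient of $Q_\delta$ therefore lies in
\begin{equation}
(b+1)\,(b)_{N-j+2}\,\Delta^2\,\mathcal L_{3J+\eta-7},\label{lead}
\end{equation}
which has dimension $6J+2\eta-13$.

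\subsection{Physical states which saturate the bound}

In Eq.(\ref{seed}) take $\mu=k_3^Tk_4^T(k_1^+)^r(k_1^-)^{r'}$ with $1\le r+r'\le R$ and $R\ge2$. Take $h$ to be a positive even power of $y$ times $(xw)^R$ or $(xw)^R(x-w)$. Since $k_1^T=0$, only two permutations contribute, and they give equal terms. The factors $k_1^\pm$ produce any $\lambda^k$ with $|k|\le R$. We may further multiply by powers of $m_1^T=\sigma y$ and by
\begin{equation}
m_1^L\propto\rho(x-w)+(\nu-b)\zeta y .
\end{equation}
By Eq.(\ref{bracket}), the following functions are thus SSA of physical states:
\begin{equation}
\sigma^\ell\lambda^k(a)_R(c)_R(b)_q\times
\begin{cases}1,&q+2R=N,\\ \rho\zeta\ \text{ or }\ g_q\zeta,\quad&q+2R+1=N.\end{cases}\label{family}
\end{equation}
Here $\ell\ge2$, $R\ge2$, $|k|\le R$, $q-\ell\in\{0,2,4,\dots\}$, and
\begin{equation}
g_q=\Delta+(\nu-b)(b+q)=(3\nu-q)b+\nu(\nu+q+4).
\end{equation}
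For illustration, at $N=6$ these are the five functions $\sigma^2\lambda^k(a)_2(b)_2(c)_2$ with $|k|\le2$.

Fix $j=2J+\eta$ and the corresponding $\delta$. For $R=2,\dots,J-1$ put $i=J-R$, $\ell=2i+\delta$ and $q=N-j+2i$. These values are allowed in Eq.(\ref{family}) and give degree $j$. As $k$ varies, the leading coefficients span
\begin{equation}
(b+1)^i\,(b)_{N-j+2i}\,\Delta^R\,\mathcal L_{R+\eta}.\label{layer}
\end{equation}
For $\eta=1$ we used $\rho\mathcal L_R+g_q\mathcal L_R=\mathcal L_{R+1}$. This holds because $\rho$ and $g_q$ both contain $\lambda$ and $\lambda^{-1}$ and have no common zero.

The factors in front of $\Delta^R$ are prime to $\Delta$. Also, $\mathcal L_2$ maps onto the four-dimensional space $\mathbb C[\lambda,\lambda^{-1}]/(\Delta)$. So each $R\le J-2$ supplies four elements divisible by $\Delta^R$ and independent modulo $\Delta^{R+1}$. The last value $R=J-1$ supplies $2J+2\eta-1$ elements divisible by $\Delta^{J-1}$. Together they are
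\begin{equation}
4(J-3)+2J+2\eta-1=6J+2\eta-13
\end{equation}
independent elements, and they fill the space (\ref{lead}). By induction on $j$, the SSA in Eq.(\ref{family}) span $\mathcal B^3$, and
\begin{equation}
\dim\mathcal B^3=\sum_{j=6}^N\big(2j+2\lfloor j/2\rfloor-13\big)=\left\lfloor\tfrac32N^2\right\rfloor-12N+23 .\label{B3}
\end{equation}

\section{Tachyon and photon poles}

We next consider the two lowest poles in the $t$ channel. At fixed $a$ the component $k_3^P=(a+\nu)/M_2$ is constant. Hence $v_\pm=k_3^L\pm ik_3^T$ lie on a circle, on which $v_+v_-$ is a nonzero constant. We write $k_{14}=k_1+k_4$.

\subsection{The tachyon pole}

At $a=0$ only the term $y^N$ of the integrand contributes. So $Q_\chi=(b)_Nf(k_3)$, where $f$ is obtained by setting all $m_n=k_3$ and has degree at most $N$. By translation invariance we may instead put $z_3=0$ and $z_1=z_4=-1$. This gives $f(k_3)=(-1)^Nf(k_{14})$. At $a=0$ the vectors $k_{14}$ and $k_3$ have equal $P$ components and opposite $L$ and $T$ components, which proves (iv).

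The polynomials allowed by (iv) form a space of dimension $N+1$ on the circle. All of them are obtained from the physical integrands $(m_1^T)^i(m_1^L)^{N-i}$. They remain independent on $a=0$, since $\sigma$ is not constant there. Thus $\mathcal B^0/\mathcal B^1$ is spanned by physical SSA, and
\begin{equation}
\dim\mathcal B^0/\mathcal B^1=N+1 .\label{B0}
\end{equation}

\subsection{The photon pole}

At $a=-1$ only the terms $y^N$ and $xy^{N-1}$ contribute. The coefficient of the first depends only on $k_3$, and that of the second is linear in $k_1$. Since $(b)_N=(b)_{N-1}(b+\nu)$ and $b+\nu=k_1\cdot k_2$, we have
\begin{equation}
Q_\chi=(b)_{N-1}\;k_1\cdot U(k_3)
\end{equation}
for a polynomial vector $U$. Now exchange $k_1$ and $k_4$. At $a=-1$ one has $(c)_{N-1}=(-1)^{N-1}(b)_{N-1}$, so Eq.(\ref{S3}) gives $k_{14}\cdot U=0$.

The vector $k_{14}$ is null and is orthogonal to $k_1$. Its orthogonal complement in the plane is spanned by $k_{14}$ and the vector $\xi$ with components
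\begin{equation}
(\xi^P,\xi^L,\xi^T)=(0,-k_3^T,k_3^L),\qquad\xi^2=v_+v_- .
\end{equation}
Therefore $k_1\cdot U=(k_1\cdot\xi)(U\cdot\xi)/\xi^2$. Since $k_1\cdot\xi\propto\rho\sigma$, this proves (v).

Now let $Q\in\mathcal B^1$. On $a=-1$, Eq.(\ref{sigma}) gives $\rho\sigma=\pm\sqrt2N$. The variables $\zeta$ and $\sigma$ have simple poles at $\rho=0$, and these are the only points which map to the two points at infinity of the circle. By (i), $Q/(ac)$ has degree at most $N-2$ in $\zeta$ and $\sigma$. At $\rho=0$ the factor $ac$ is finite and $(b)_{N-1}\neq0$. So the polynomial $f$ in (v) has poles of order at most $N-2$ at infinity on the circle. Such functions form a space of dimension $2N-3$.

To saturate this bound we use Eq.(\ref{seed}) with $\varepsilon=e^L\pm ie^T$:
\begin{align}
\Phi^{(0)}&=\sum_\pi\pi\big(k_1^Pk_4^Lk_3^T\,xyw\big)\propto\rho\sigma\,xyw,\\
\Phi^{(\pm)}&=\sum_\pi\pi\big(k_1^Pk_3^\varepsilon k_4^\varepsilon\,xy^2w\big)=-2xy^3\,k_3^\varepsilon\big(k_1^Pk_{14}^\varepsilon-k_{14}^Pk_1^\varepsilon\big)+O(x^2).
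\end{align}
Both are divisible by $x$, so their multiples give SSA in $\mathcal B^1$. On $a=-1$ the vector $k_1$ is a combination of $\xi$ and $k_{14}$, with the coefficient of $\xi$ proportional to $\rho\sigma$. Moreover $\xi^\varepsilon=\pm iv_\pm$ and $k_{14}^P=N/M_2\ne0$. Hence $\Phi^{(0)}$ gives a nonzero constant $f$, and $\Phi^{(\pm)}$ gives $f\propto v_\pm^2$.

Multiplication by $m_1^\varepsilon$ multiplies $f$ by $v_\pm$. At level $N\ge5$ we thus obtain all monomials in $v_\pm$ of degrees $N-3$ and $N-2$. These $2N-3$ monomials are independent on the circle. So $\mathcal B^1/\mathcal B^2$ is spanned by physical SSA, and
\begin{equation}
\dim\mathcal B^1/\mathcal B^2=2N-3 .\label{B1}
\end{equation}

\section{Collinear scattering limit}

On the curve $\sigma=0$ all three tachyons have $k_i^T=0$. To prove (vi), expand $Q_\chi$ around this curve in arbitrary $k_i^T$ with $\sum_ik_i^T=0$. The mass shell conditions and $a,b,c$ change only at second order. At zeroth order, Eq.(\ref{S3}) is the condition on $Q_0$. The first order term is a linear form in $(k_1^T,k_3^T,k_4^T)$, and $Q_1$ is its value on $(0,1,-1)$. By Eq.(\ref{S3}), the cyclic images of $Q_1$ are its values on the cyclic images of this vector. These three vectors add up to zero, which proves (vi).

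On $\sigma=0$ put $\beta_i=k_i^+$, so that $k_i^-=-1/(\nu\beta_i)$. The curve becomes
\begin{equation}
\beta_1+\beta_3+\beta_4=1,\qquad\beta_1^{-1}+\beta_3^{-1}+\beta_4^{-1}=-\nu .\label{cubic}
\end{equation}
Its completion $C$ is the plane cubic $(\sum_i\beta_i)(\sum_{i<j}\beta_i\beta_j)+\nu\beta_1\beta_3\beta_4=0$. It has six added points $O_{ij}$ and $I_{ij}$, at which $\beta_i$ and $\beta_j$ both have simple zeros or both have simple poles, respectively.

The cubic meets each coordinate line in three distinct points, so it is smooth at the added points. A singular point of Eq.(\ref{cubic}) requires $\beta_1^2=\beta_3^2=\beta_4^2$, and hence $\nu=-1$ or $-9$. So $C$ is smooth and has genus one. Let $D$ be the sum of the six added points, and let $\mathcal H_n$ be the space of functions on $C$ with poles bounded by $nD$. By the Riemann--Roch theorem, $\dim\mathcal H_n=6n$ for $n\ge1$.

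On $C$ one has $a+1=(\beta_1+\beta_4)^2/(\beta_1\beta_4)$, and similarly for $b$ and $c$. It follows that
\begin{equation}
(a+1)(b+1)(c+1)=N^2 .\label{unit}
\end{equation}
At each added point two of $a,b,c$ have simple poles and the third equals $-1$. Thus $abc$ has a double pole at all six points. By Eq.(\ref{unit}) and $a+b+c=-\nu$, no two of $a,b,c$ have a common zero.

\subsection{Upper bound}

Let $Q\in\mathcal B^2$ and write $Q_\delta=(a)_2(c)_2\hat Q_\delta$. Put $\theta=\lambda(1-\zeta^2)$. Modulo $\lambda^{-1}$, the ring $\mathcal O$ of Eq.(\ref{O}) becomes $\mathbb C[\zeta,\theta]/(1-\zeta^2)$. The element $\lambda^{-2}(a)_2(c)_2$ of $\mathcal O$ becomes $\theta(\theta+4)/16$, which is not a zero divisor. Hence $\hat Q_\delta\in\lambda^{N-2}\mathcal O$.

At $O_{13}$ and $O_{14}$ the variable $\lambda$ has a simple pole, while $\zeta$, $\theta$ and $(a)_2(c)_2=N^2ac/(b+1)$ are finite. So $Q_\delta$ has poles of order at most $N-2$ there. The same holds at $I_{13}$ and $I_{14}$, by exchanging $+$ and $-$.

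By (vi), each $Q_\delta$ on $C$ is a linear combination of its two nontrivial cyclic images. Both images are divisible by $b$ and have poles of order at most $N-2$ at $O_{34}$ and $I_{34}$. We conclude that
\begin{equation}
Q_\delta|_C=abc\,g_\delta,\qquad g_\delta\in\mathcal H_{N-4}.
\end{equation}

The fixed points of a cyclic permutation in the projective plane are $(1:\omega:\omega^2)$ with $\omega^3=1$, and they do not lie on $C$. The quotient of $C$ by the cyclic group therefore has genus one, and $D$ descends to a divisor of degree two. So the cyclic invariants in $\mathcal H_{N-4}$ have dimension $2(N-4)$. Their invariant complement has dimension $4(N-4)$ and is a sum of two-dimensional irreducible representations of $S_3$.

By (vi), $g_1$ lies in this complement. By (iii), it obeys $(34)\cdot g_1=-g_1$. This leaves a space of dimension $2N-8$.

The function $g_0$ is symmetric for even $N$ and antisymmetric for odd $N$. The symmetric functions are Laurent polynomials in $\beta_1\beta_3\beta_4$, which has double zeros at the $O_{ij}$ and double poles at the $I_{ij}$. In $\mathcal H_{N-4}$ they span a space of dimension $2\lfloor N/2\rfloor-3$. The antisymmetric functions make up the rest of the $2(N-4)$ cyclic invariants, and for odd $N$ their number is again $2\lfloor N/2\rfloor-3$. Hence
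\begin{equation}
\dim\mathcal B^2/\mathcal B^3\le\big(2\lfloor N/2\rfloor-3\big)+(2N-8).\label{B2}
\end{equation}

\subsection{Physical states which saturate the bound}

Let $n=N-6\ge0$. By Eq.(\ref{seed}), the integrands
\begin{equation}
\sum_\pi\pi\Big(k_3^Z\,\mu\,(xyw)^2x^py^{n-p}\Big),\qquad\mu=k_1^\pm k_4^\pm\ \text{ or }\ k_1^\pm k_4^\pm k_i^\pm,\label{coll}
\end{equation}
are physical. Here $0\le p\le n$, the signs are independent, $i$ is any tachyon and $Z$ is any polarization. Their SSA lie in $\mathcal B^2$ and are equal to
\begin{equation}
(a)_2(b)_2(c)_2\sum_\pi\pi\cdot\big(k_3^Z\,\mu\,u_p\big),\qquad u_p=(a+2)_p(b+2)_{n-p}.\label{coll2}
\end{equation}
On $C$ the prefactor is $N^2abc$. We now show in two steps that the products $\mu u_p$ span $\mathcal H_{N-4}$.

First, the functions $\mu$ span $\mathcal H_2$. The six functions $(\beta_i\beta_j/\beta_l)^{\pm1}$ each have a double pole at one added point and no other pole, and they cover all six points. The functions
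\begin{equation}
\beta_1,\quad\beta_4,\quad\beta_4/\beta_1,\quad1/\beta_1,\quad1/\beta_4,\quad\beta_1/\beta_4
\end{equation}
each have two simple poles. These pairs of poles are the edges of the hexagon $I_{13}I_{14}I_{34}O_{13}O_{14}O_{34}$, so five of the functions are independent modulo constants. The constants are obtained from Eq.(\ref{cubic}) in the form
\begin{equation}
\frac{\beta_1}{\beta_4}+\frac{\beta_4}{\beta_1}-\frac1{\beta_1}-\frac1{\beta_4}+\nu(\beta_1+\beta_4)=\nu-1\neq0 .
\end{equation}
This gives $6+5+1=12$ independent functions. The remaining $\mu$ also lie in $\mathcal H_2$.

Second, we use a version of Castelnuovo's base point free pencil trick \cite{ACGH}. The $u_p$ have no common zero as sections of the line bundle $\mathcal O_C(nD)$. Indeed, at each added point $u_0$ or $u_n$ has a pole of order exactly $n$. A common zero elsewhere requires $a+2=-i$ and $b+2=-j$ with integers $i,j\ge0$ and $i+j<n$. Then $a,b,c\le-2$, which contradicts Eq.(\ref{unit}).

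The $u_p$ obey the $n$ relations
\begin{equation}
(a+2+p)\,u_p-(b+n+1-p)\,u_{p+1}=0,\qquad0\le p<n .
\end{equation}
The maximal minors of the matrix of these relations are $\pm u_p$. So there is an exact sequence of vector bundles
\begin{equation}
0\to\mathcal O_C(-D)^{\oplus n}\to\mathcal O_C^{\oplus(n+1)}\to\mathcal O_C(nD)\to0 .
\end{equation}
Tensoring with $\mathcal O_C(2D)$ and using $H^1(\mathcal O_C(D))=0$, we get $\sum_pu_p\mathcal H_2=\mathcal H_{n+2}=\mathcal H_{N-4}$.

On $C$ we may therefore replace $\mu u_p$ in Eq.(\ref{coll2}) by any $g\in\mathcal H_{N-4}$. Take $Z=+$ and any allowed $g_0$. Since $\sum_i\beta_i=1$, the result has $Q_0|_C=2N^2abc\,g_0$ and $Q_1=0$. Next take $Z=T$ and any allowed $g_1$. The result has $Q_0=0$ and
\begin{equation}
Q_1|_C=N^2abc\,\big[1-(34)\big]\big[1+(14)\big]\cdot g_1=3N^2abc\,g_1 .
\end{equation}
In the last step we used $(34)\cdot g_1=-g_1$ and the vanishing of the cyclic sum. Thus $\mathcal B^2/\mathcal B^3$ is spanned by physical SSA, and Eq.(\ref{B2}) is an equality.

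\section{Hard scattering limit}

We now let $s=4E^2\to\infty$ at fixed $\phi$, for any level $N\ge2$. We choose the labels $\pm$ so that $\lambda\simeq s/2$. Then $\sigma^2\simeq\lambda(1-\zeta^2)/2$. Orders are measured relative to the SSA of $(\alpha_{-1}^T)^N|0,k_2\rangle$, which is $(-\sigma)^N(b)_N$.

By (i) and (iii), every physical SSA has a finite expansion
\begin{equation}
\lambda^{-N}Q=\sum_{\delta,i}\sigma^\delta\lambda^i\,h_{\delta i}(\zeta).
\end{equation}
Here $h_{\delta i}$ has degree at most $N-\delta$ and parity $(-1)^{N-\delta}$, and it is divisible by $(1-\zeta^2)^i$ for $i\ge0$. The term $(\delta,i)$ has relative order $E^{-k}$, where $2i+\delta=N-k$. Distinct terms have distinct orders.

For $k\le N$ the quotient $h_{\delta i}/(1-\zeta^2)^i$ is a polynomial of degree at most $k$ and of parity $(-1)^k$. So at most $\lfloor k/2\rfloor+1$ new SSA can appear at relative order $E^{-k}$.

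To attain this number, put $z_0=m_1^+$ and define
\begin{equation}
T_n=\sum_ik_i^T(z_i-z_0)^n,\qquad W=\sum_ik_i^+(z_i-z_0)^2 .
\end{equation}
These are of the form (\ref{f}), because $\sum_ik_i^+=1$. For $k\le N-1$ consider the physical integrands
\begin{equation}
T_1^{\,N-k-1}\,W^r\,T_{k+1-2r},\qquad0\le r\le k/2 .\label{hardbasis}
\end{equation}
As $\lambda\to\infty$ one has $k_1^+\to0$, $z_3-z_0\to(\zeta+1)y/2$ and $z_4-z_0\to(\zeta-1)y/2$. Since every bracket in Eq.(\ref{bracket}) is $O(\lambda^N)$, the corresponding SSA are
\begin{equation}
\sigma^{N-k}(b)_N\left\{\Big(\frac{1-\zeta^2}4\Big)^r\left[\Big(\frac{\zeta+1}2\Big)^{k+1-2r}-\Big(\frac{\zeta-1}2\Big)^{k+1-2r}\right]+O(\lambda^{-1})\right\}.
\end{equation}
The leading term vanishes to order exactly $r$ at $\zeta=1$, so these SSA are independent.

We conclude that \textit{for every $k<N$, exactly $\lfloor k/2\rfloor+1$ new SSA appear at relative order $E^{-k}$.} Up to terms of lower order than $E^{-k}$, every physical SSA is a constant combination of
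\begin{equation}
\sum_{k'=0}^k\big(\lfloor k'/2\rfloor+1\big)=\left\lfloor\frac{(k+2)^2}4\right\rfloor
\end{equation}
independent SSA, with the basis given by Eq.(\ref{hardbasis}).

The case $k=0$ is the uniqueness of the leading SSA \cite{ZNS}. The cases $k=1,2$ agree with \cite{HoLin}. At $k=3$ only two of the three DDF states listed in \cite{HoLin} give independent leading terms when the other vertices are tachyons.

\section{The exact linear relations of string scattering amplitudes}

We can now complete the proof of the main result. Sections III, IV and V show that the SSA of every physical state satisfies (i)--(vi). They also show, for $N\ge6$, that $\mathcal B^3$ and the three quotients in Eq.(\ref{chain}) are spanned by such SSA. Hence the physical SSA fill all of $\mathcal B^0$. Adding Eqs.(\ref{B3}), (\ref{B0}), (\ref{B1}) and (\ref{B2}), we obtain
\begin{equation}
d_N=\left\lfloor\tfrac32N^2\right\rfloor-7N+2\lfloor N/2\rfloor+10=6\left\lfloor\frac{(N-2)^2}4\right\rfloor+4 .
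\end{equation}
In particular, any $d_N+1$ physical states at level $N$ obey a linear relation with constant coefficients at all energies and angles. The coefficients are found by expanding Eq.(\ref{A}) in the finite basis $\sigma^\delta E_j\lambda^k$. The number $d_N$ cannot be lowered.

It is instructive to compare this with the decoupling of ZNS. By section II, all SSA come from physical states in the product of $V$ with the Fock space of the plane. By the no-ghost theorem \cite{GT}, the number of these states modulo ZNS is the coefficient of $q^N$ in $(1-q)\prod_{n\ge1}(1-q^n)^{-2}$. This number grows exponentially in $\sqrt N$. The first values are
\begin{center}
\begin{tabular}{l|ccccc}
$N$&6&7&8&9&10\\\hline
states modulo ZNS&29&45&75&115&181\\
independent SSA, $d_N$&28&40&58&76&100\\
relations beyond the Ward identities&1&5&17&39&81
\end{tabular}
\end{center}
The single relation at $N=6$ can be seen directly. The state
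\begin{equation}
\chi=\Big[2\alpha^T_{-1}\alpha^T_{-2}\alpha^T_{-3}-(\alpha^T_{-1})^2\alpha^T_{-4}-(\alpha^T_{-2})^3\Big]|0,k_2\rangle
\end{equation}
is annihilated by $L_1$. Its physical completion contains only transverse oscillators, so it has positive norm. Its SSA vanishes identically, because $m_n^T=\sigma y^n$ at $z_4=0$.

In sum, although the integer $K$ of the Lauricella functions is unbounded, the physical SSA which they describe are characterized by six conditions that do not refer to $K$. At large $N$ almost all linear relations among these SSA lie beyond the ZNS Ward identities. Our results concern tree amplitudes with three tachyons, in the polarization basis of \cite{LLY}. For $2\le N\le5$ the six conditions are still necessary and section VI still applies, but we do not claim the converse or Eq.(\ref{dN}). The corresponding problems for more tachyons and for string loops remain open.

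\end{document}
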